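\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}

\DeclareMathOperator{\initial}{in}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bd}{{\mathbf d}}
\newcommand{\one}{\mathbf 1}

\title[Chain-order polytopes: a short proof]{Chain-order polytopes: a short proof of Makhlin's degeneration theorem}
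\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Makhlin proved that every marked chain-order polytope of the Gelfand--Tsetlin poset gives a sagbi degeneration of the corresponding partial flag variety, with pipe dreams matching order ideals to Pl\"ucker coordinates. We give a shorter proof of the full statement. The key observation is that the permutation attached to an order ideal agrees, on certain intervals taken as sets, with permutations independent of the ideal. This determines the initial terms of all minors without tracing pipes or distinguishing cases. The sagbi property then follows from the fact that semistandard monomials span the Pl\"ucker algebra. In an addendum we derive the geometric form of the theorem directly from the inequalities defining the polytope.
\end{abstract}

\maketitle

\section*{Introduction}

Two toric degenerations of type A flag varieties have been studied especially closely. One comes from the Gelfand--Tsetlin polytope (\cite{Stu,GL,KM}) and the other from the Feigin--Fourier--Littelmann--Vinberg polytope (\cite{FFL,FFFM}). These polytopes are the extreme members of the family of marked chain-order polytopes $\cO_{O,C}(\la)$ of \cite{FF,FFLP}, indexed by the partitions $O\sqcup C$ of the set of positive roots. Fujita \cite{Fu} obtained a toric degeneration from every member of the family by realizing it as a Newton--Okounkov body.

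Makhlin \cite{M} then found these degenerations among the initial ideals of the Pl\"ucker ideal $I$. The toric variety of $\cO_{O,C}(\la)$ is defined by an ideal $I^{O,C}$ in variables $X_J$, where $J$ runs over order ideals of the Gelfand--Tsetlin poset. Each $J$ determines a pipe dream and hence a permutation $w^J$. Write $k$ for the number of nonempty rows of $J$. The main theorem of \cite{M} is the following.

\begin{theoremA}[cf.\ Theorem~\ref{main}, Corollary~\ref{geometric}]
For any partial flag variety and any partition $O\sqcup C$, the map
\[\psi:X_J\mapsto X_{w^J(1),\dots,w^J(k)}\]
is an isomorphism of polynomial rings which takes $I^{O,C}$ to an initial ideal of $I$. This initial ideal comes from a monomial order for which the flag minors are a sagbi basis. Consequently, the flag variety degenerates flatly to the toric variety of $\cO_{O,C}(\la)$, for every $\la$ of the same signature.
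\end{theoremA}

To our knowledge, the only complete proof in the literature is the original one. It is sketched in a twisted form in \cite{MM1} and carried over to type C in \cite{MM2}. The proof has two parts. In the first, the variables in each row of a generic matrix are ordered block by block, with blocks delimited by the elements of $O$. The initial terms of the minors are then found by following pipes and examining, in three cases, where a pipe leaves a row. The second part is a dimension count. It rests on the Ehrhart equivalence of marked chain-order polytopes (\cite{FFLP}), on their Minkowski sum property (\cite{FFP}), and on a comparison with the dimensions of irreducible representations.

We simplify both parts. Let $r_i$ be the permutation given by the first $i-1$ rows of $O$. If row $i$ of $J$ occupies the interval of columns $[i,\ell_i]$, then
\[w^J([i,\ell_i])=r_i([i,\ell_i]),\]
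essentially because disjoint transpositions commute. We order row $i$ of the matrix by reading the \emph{next} permutation $r_{i+1}$ cyclically. By the identity, $w^J(i+1),\dots,w^J(k)$ then lie in an initial segment which misses $w^J(i)$, and this is the whole computation of the initial terms. In the second part we obtain the inclusion of the initial ideal in $\psi(I^{O,C})$ from a monomial substitution, and equality from the classical fact that semistandard monomials span the Pl\"ucker algebra. That fact is the only outside result in the proof of Theorem~\ref{main}, which uses no polytopes and no representations.

The general plan (a lexicographic order, a monomial substitution, a dimension count) remains that of \cite{M}, and Remark~\ref{comparison} matches our notation with the objects defined there. The new ingredients are the interval identity and the description of the order through $r_{i+1}$. The auxiliary Lemmas~\ref{chains} and~\ref{points} are known, and we include their proofs. We do not treat the results of \cite{M} on bases in representations and on semi-infinite Grassmannians.

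\section{Preliminaries}

Fix $n\ge2$ and a nonempty set $\bd\subset[1,n-1]$, the signature. Intervals consist of integers. We denote the standard basis of $\bZ^{n-1}$ by $\om_1,\dots,\om_{n-1}$ and put $\om_0=0$. For $\la=(a_1,\dots,a_{n-1})$ let $\la(i)=a_i+\dots+a_{n-1}$, with $\la(n)=0$.

\subsection{Pl\"ucker algebras and initial ideals}

Consider the rings
\[S=\bC[X_{i_1,\dots,i_k}]_{k\in\bd,\ 1\le i_1<\dots<i_k\le n},\qquad T=\bC[z_{i,j}]_{i\in[1,n-1],\ j\in[1,n]}.\]
Put $D_{i_1,\dots,i_k}=\det(z_{a,i_b})_{a,b\in[1,k]}$, and extend the notation $X_{i_1,\dots,i_k}$ to unordered subscripts by antisymmetry. The homomorphism $\varphi:S\to T$ with $\varphi(X_{i_1,\dots,i_k})=D_{i_1,\dots,i_k}$ has as its image the \emph{Pl\"ucker algebra} $R$ and as its kernel the \emph{Pl\"ucker ideal} $I$. The latter defines the flag variety $F_\bd$ in $\bP_\bd=\prod_{k\in\bd}\bP(\wedge^k\bC^n)$. Giving $X_{i_1,\dots,i_k}$ degree $\om_k$ and $z_{i,j}$ degree $\om_i-\om_{i-1}$ makes $\varphi$ homogeneous. We write $U[\la]$ for the degree $\la$ component of a graded space $U$.

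Let $<$ be a total monomial order on $T$. Define a homomorphism $\varphi_<:S\to T$ by sending each $X_{i_1,\dots,i_k}$ to the largest term of $D_{i_1,\dots,i_k}$. Comparing the monomials of $S$ by their images under $\varphi_<$, with signs ignored, gives an order $<^\varphi$ in which ties are allowed. For either order, the \emph{initial part} $\initial f$ of a polynomial is the sum of its maximal terms, and $\initial U$ is the span of the initial parts of the elements of a subspace $U$. If $U$ is graded, then so is $\initial U$, and
\begin{equation}\label{dim}
\dim(\initial U)[\la]=\dim U[\la],
\end{equation}
since $(\initial U)[\la]$ is the associated graded space of a finite filtration of $U[\la]$. We always have $\varphi_<(S)\subset\initial_<R$. The minors are called a \emph{sagbi basis} of $R$ when equality holds. We also always have
\begin{equation}\label{easy}
\initial_{<^\varphi}I\subset\ker\varphi_<.
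\end{equation}
Indeed, for nonzero $f\in I$ the map $\varphi_<$ sends all terms of $\initial_{<^\varphi}f$ to multiples of one monomial $\mu$, and $\varphi_<(\initial_{<^\varphi}f)$ is the $\mu$-term of $\varphi(f)=0$.

We use the easy half of the standard basis theorem. A Young tableau is \emph{semistandard} if its entries increase strictly down the columns and weakly along the rows.

\begin{theorem}[{see \cite[\S8.1]{Ful} or \cite[\S14.2]{MS}}]\label{span}
Let $\la=\sum_{k\in\bd}a_k\om_k$ with all $a_k\ge0$. Then $R[\la]$ is spanned by the products $D_{Y_1}\cdots D_{Y_m}$, where $Y_1,\dots,Y_m$ are the columns of a semistandard tableau with entries in $[1,n]$ and with $a_k$ columns of height $k$ for each $k$.
\end{theorem}

\subsection{Marked chain-order polytopes and their toric ideals}

The \emph{Gelfand--Tsetlin poset} is $P=\{(i,j):1\le i\le j\le n\}$ with the componentwise order $\preceq$. We say that $(i,j)$ lies in row $i$ and column $j$. Let $A$ be the set of all $(i,i)$, and fix a partition $O\sqcup C=P\setminus A$.

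\begin{definition}
For $\la\in\bZ_{\ge0}^{n-1}$ the \emph{marked chain-order polytope} $\cO_{O,C}(\la)\subset\bR^P$ is given by the equations $x_{i,i}=\la(i)$, the inequalities $x_c\ge0$ for $c\in C$, and the inequalities
\begin{equation}\label{ineq}
x_p-x_{c_1}-\dots-x_{c_m}-x_q\ge0
\end{equation}
for all chains $p\prec c_1\prec\dots\prec c_m\prec q$ with $m\ge0$, $p,q\in O\cup A$ and $c_1,\dots,c_m\in C$.
\end{definition}

Let $\cJ_k$ be the set of order ideals (lower sets) $J\subset P$ with $|J\cap A|=k$. Such a $J$ has $k$ nonempty rows, and row $i$ occupies an interval of columns $[i,\ell_i]$. This identifies $\cJ_k$ with the set of sequences
\[n\ge\ell_1\ge\dots\ge\ell_k\ge k.\]
Writing $\max J$ for the set of maximal elements of $J$, put
\[M(J)=(J\cap(O\cup A))\cup\max J.\]
Thus $M(J)$ and $O\cup A$ contain the same non-maximal elements of $J$.

Let $\bC[\cJ]$ be the polynomial ring in variables $X_J$ of degree $\om_k$, where $J\in\cJ_k$ and $k\in\bd$. Denote by $I^{O,C}$ and $R^{O,C}$ the kernel and the image of the homomorphism
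\[\varphi_{O,C}:\bC[\cJ]\to T,\qquad X_J\mapsto\prod_{(i,j)\in M(J)}z_{i,j}.\]
The ideal $I^{O,C}$ is graded, because $z_{i,i}$ has exponent $\la(i)$ in the image of any monomial of degree $\la$. A \emph{chain monomial} is a product $X_{J_1}\cdots X_{J_m}$ with $J_1\supseteq\dots\supseteq J_m$. Let $N_\la$ be the number of chain monomials of degree $\la$. Part (a) of the next lemma is classical. For part (b) compare \cite{H,HL} and \cite[Proposition 5.3]{M2}.

\begin{lemma}\label{chains}
(a) We have $|\cJ_k|=\binom nk$ and $\dim R[\la]\le N_\la$.

(b) Distinct chain monomials have distinct images under $\varphi_{O,C}$.
\end{lemma}
\begin{proof}
(a) The map $J\mapsto(n+1-\ell_1,\dots,n+k-\ell_k)$ is a bijection from $\cJ_k$ to the set of increasing columns of height $k$ with entries in $[1,n]$. One has $J\supseteq J'$ exactly when the column of $J$ followed by that of $J'$ is a semistandard tableau. Now apply Theorem~\ref{span}.

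(b) The variables dividing $\varphi_{O,C}(X_{J_1}\cdots X_{J_m})$ are indexed by a subset of $J_1$ containing $\max J_1$. This subset generates $J_1$, so the image determines $J_1$. Divide by $\varphi_{O,C}(X_{J_1})$ and repeat.
\end{proof}

\subsection{Pipe dream permutations}

Let $s_{i,j}$ be the permutation of $[1,n]$ exchanging $i$ and $j$, so that $s_{i,i}$ is the identity. For $K\subset P$ put
\[w_K=\prod_{(i,j)\in K}s_{i,j},\]
where the pairs $(i,j)$ increase lexicographically from left to right and the rightmost factor acts first. This is the permutation of the pipe dream of $K$ in the conventions of \cite{M}. We will not need the diagram itself. For an order ideal $J$ put $w^J=w_{M(J)}$.

\section{Toric degenerations}

Define a graded homomorphism $\psi:\bC[\cJ]\to S$ by $\psi(X_J)=X_{w^J(1),\dots,w^J(k)}$ for $J\in\cJ_k$. In this section we prove the following.

\begin{theorem}[{\cite[Theorem 2.1]{M}}]\label{main}
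The homomorphism $\psi$ is bijective. For a suitable total monomial order $\lessdot$ on $T$, the minors are a sagbi basis of $R$ and $\psi(I^{O,C})=\initial_{\lessdot^\varphi}I$. Moreover, $\psi$ induces an isomorphism $R^{O,C}\simeq\initial_\lessdot R$.
\end{theorem}

The geometric form of the theorem is deduced in Section~\ref{addendum}.

\begin{cor}\label{geometric}
If $\la=\sum_{k\in\bd}a_k\om_k$ with positive integers $a_k$, then $F_\bd$ degenerates flatly to the toric variety of $\cO_{O,C}(\la)$.
\end{cor}

For $K\subset P$ let $K_{<i}$ be the part of $K$ in rows $1,\dots,i-1$ and let $K_{\ge i}$ be the rest. For $i\in[1,n]$ put
\[r_i=w_{O_{<i}}.\]
The next lemma contains everything we need to know about $w^J$.

\begin{lemma}\label{key}
Let $J\in\cJ_k$ and $i\in[1,k]$, and let $(i,m_i)$ be the last element of $M(J)$ in row $i$. Then
\[w^J([i,\ell_i])=r_i([i,\ell_i])\qquad\text{and}\qquad w^J(i)=r_i(m_i).\]
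\end{lemma}
\begin{proof}
Write $M=M(J)$, so that $w^J=w_{M_{<i}}w_{M_{\ge i}}$. The permutation $w_{M_{\ge i}}$ preserves $[i,\ell_i]$, since its factors $s_{a,b}$ have $i\le a\le b\le\ell_i$. It sends $i$ to $m_i$, since the factors to the right of $s_{i,m_i}$ fix $i$ and those to the left fix $m_i$. So it suffices to show that $w_{M_{<i}}$ and $w_{O_{<i}}$ agree on $[i,\ell_i]$.

Let $K$ be $M_{<i}$ or $O_{<i}$. Split it into the part $K'$ in columns $\le\ell_i$ and the part $K''$ in columns $>\ell_i$. If a factor $s_{a,b}$ from $K''$ stands to the left of a factor $s_{a',b'}$ from $K'$, then $a<a'\le b'<b$ and the two commute. Hence $w_K=w_{K'}w_{K''}$. Every factor of $w_{K''}$ fixes $[i,\ell_i]$ pointwise, so $w_K$ agrees with $w_{K'}$ there. Finally, the elements of $P$ in rows $<i$ and columns $\le\ell_i$ are smaller than $(i,\ell_i)$, so they are non-maximal elements of $J$. Therefore $K'\setminus A$, and with it $w_{K'}$, is the same for both choices of $K$.
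\end{proof}

The first identity suggests the monomial order, and the second suggests a substitution.

\begin{definition}\label{order}
Order the variables in row $i$ by reading $r_{i+1}$ cyclically from position $i+1$:
\[z_{i,r_{i+1}(i+1)}\lessdot\dots\lessdot z_{i,r_{i+1}(n)}\lessdot z_{i,r_{i+1}(1)}\lessdot\dots\lessdot z_{i,r_{i+1}(i)}.\]
Let the variables in row $i$ be greater than those in row $i+1$, and extend $\lessdot$ to monomials lexicographically. Define a homomorphism $\eta:T\to T$ by
\[\eta(z_{i,r_i(j)})=z_{i,j}\prod_{b<j,\ (i,b)\in O\cup A}z_{i,b}.\]
\end{definition}

\begin{proposition}\label{terms}
For $J\in\cJ_k$ with $k\in\bd$ we have
\[\varphi_\lessdot\psi(X_J)=z_{1,w^J(1)}\cdots z_{k,w^J(k)}.\]
Furthermore, $\eta\varphi_\lessdot\psi=\varphi_{O,C}$.
\end{proposition}
\begin{proof}
Let $i<k$. The set $w^J([i+1,\ell_{i+1}])=r_{i+1}([i+1,\ell_{i+1}])$ indexes the $\ell_{i+1}-i$ smallest variables in row $i$. It contains $w^J(i+1),\dots,w^J(k)$ because $\ell_{i+1}\ge k$, and it misses $w^J(i)$ because $w^J$ is injective. Thus
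\begin{equation}\label{greedy}
z_{i,w^J(h)}\lessdot z_{i,w^J(i)}\qquad\text{for }i<h\le k.
\end{equation}
Compare the diagonal term $\prod_iz_{i,w^J(i)}$ of $D_{w^J(1),\dots,w^J(k)}$ with any other term. In the first row $i$ where they differ, the other term has a variable $z_{i,w^J(h)}$ with $h>i$, so it is smaller. This proves the first claim.

By Lemma~\ref{key} we have $z_{i,w^J(i)}=z_{i,r_i(m_i)}$. The elements $(i,b)$ with $b<m_i$ are non-maximal in $J$, so $\eta$ sends this variable to the product of the $z_{i,b}$ over row $i$ of $M(J)$. Multiplying over $i\in[1,k]$ gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $\psi(X_J)=\pm\psi(X_{J'})$, then applying $\eta\varphi_\lessdot$ gives $M(J)=M(J')$, and so $J=J'$. Since $|\cJ_k|=\binom nk$, the map $\psi$ is a bijection on variables up to sign, hence an isomorphism.

By~\eqref{easy} and Proposition~\ref{terms} we have inclusions of graded ideals
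\[\initial_{\lessdot^\varphi}I\ \subset\ \ker\varphi_\lessdot\ \subset\ \ker(\eta\varphi_\lessdot)=\psi(I^{O,C}).\]
In degree $\la$ the ideal on the left has codimension $\dim R[\la]\le N_\la$, by~\eqref{dim} and Lemma~\ref{chains}(a). The ideal on the right has codimension at least $N_\la$, by Lemma~\ref{chains}(b). So the three ideals coincide.

It follows that $\dim\varphi_\lessdot(S)[\la]=\dim R[\la]=\dim(\initial_\lessdot R)[\la]$ for all $\la$. Hence $\varphi_\lessdot(S)=\initial_\lessdot R$, which is the sagbi property. Lastly, $\psi$ identifies $R^{O,C}\simeq\bC[\cJ]/I^{O,C}$ with $S/\ker\varphi_\lessdot\simeq\initial_\lessdot R$.
\end{proof}

\begin{example}
Let $n=4$ and $O=\{(1,2),(1,4),(2,3)\}$. In one-line notation $r_2=(4,1,3,2)$ and $r_3=(4,3,1,2)$. Listed in increasing order, the variables in row 1 have columns $1,3,2,4$, and those in row 2 have columns $1,2,4,3$. Take $J\in\cJ_3$ with $(\ell_1,\ell_2,\ell_3)=(4,4,3)$. Then $w^J=s_{1,2}s_{1,4}s_{2,3}s_{2,4}=(4,2,1,3)$, and the initial segments in the proof of Proposition~\ref{terms} are $\{1,3,2\}$ and $\{1\}$. The initial term of $D_{4,2,1}$ is $z_{1,4}z_{2,2}z_{3,1}$, which $\eta$ sends to
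\[(z_{1,1}z_{1,2}z_{1,4})(z_{2,2}z_{2,3}z_{2,4})\,z_{3,3}=\varphi_{O,C}(X_J).\]
\end{example}

\begin{remark}\label{comparison}
The numbers $r_i(j)$ are the numbers $r(i,j)$ of \cite{M}, and $\eta$ inverts the Laurent substitution $\theta$ used there. The second identity of Lemma~\ref{key} is read off from diagrams in the proof of \cite[Proposition 2.7]{M}. The order of \cite[Definition 2.8]{M} is obtained from ours by moving the variables $z_{i,r_{i+1}(j)}=z_{i,r_i(j)}$ with $j<i$ to the bottom of row $i$. These variables do not occur in~\eqref{greedy}, since $w^J([i,k])\subset r_i([i,n])$. So our proof applies to that order as well.
\end{remark}

\begin{remark}
The images of the chain monomials under $\varphi\psi$ have distinct initial monomials, and the proof gave $N_\la=\dim R[\la]$. They therefore form a basis of $R$. This is the standard monomial basis of \cite[Theorem B]{M}.
\end{remark}

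\section{Addendum: lattice points and the flat family}\label{addendum}

To pass from Theorem~\ref{main} to Corollary~\ref{geometric}, one needs to know that $I^{O,C}$ defines the toric variety of $\cO_{O,C}(\la)$. In \cite{M} this is quoted from \cite{FM}. For completeness we prove it, starting with a known description of the lattice points (cf.\ \cite[Theorem 2.8]{FFP} and \cite[Corollary 3.1.9]{FM}). Let $\one_K\in\bZ^P$ denote the indicator vector of $K\subset P$.

\begin{lemma}\label{points}
For $\la=(a_1,\dots,a_{n-1})\in\bZ_{\ge0}^{n-1}$, the integer points of $\cO_{O,C}(\la)$ are exactly the sums of vectors $\one_{M(J)}$ in which, for each $k$, there are $a_k$ summands with $J\in\cJ_k$.
\end{lemma}
\begin{proof}
Let $L(x)$ be the left-hand side of one of the inequalities~\eqref{ineq}. At most one of $c_1,\dots,c_m,q$ lies in $M(J)$, since an element of $C\cap M(J)$ is maximal in $J$. If one of them does, then $p\in M(J)$. Thus $L(\one_{M(J)})\in\{0,1\}$, and all the sums in question lie in the polytope.

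For the converse we use induction on $\la(1)$. Chains starting at $(1,1)$ or ending at $(n,n)$ show that all coordinates of a point of the polytope lie between $0$ and $\la(1)$. This settles $\la=0$. For $\la\ne0$ take an integer point $x$ and let $J$ be the order ideal generated by its support. Then $J\in\cJ_k$ for some $k\in[1,n-1]$, and $x_e\ge1$ for all $e\in\max J$. In particular, $y=x-\one_{M(J)}$ is nonnegative on $C$.

We claim that $L(y)\ge0$. We may assume that $L(\one_{M(J)})=1$, so that $p\in J$, $q\notin J$ and no $c_s$ is maximal in $J$. Put $c_0=p$, let $c_t$ be the last member of the chain lying in $J$, and choose $e\in\max J$ with $e\succeq c_t$. Then
\[L(x)=x_p-x_{c_1}-\dots-x_{c_t}\ge x_e\ge1.\]
Indeed, if $e=c_t$, then $t=0$ and the first inequality is an equality. Otherwise it is~\eqref{ineq} for the chain $c_0\prec\dots\prec c_t\prec e$, extended by $(n,n)$ if $e\in C$. This proves the claim. In particular, the diagonal entries of $y$ weakly decrease. Hence $\la-\om_k\in\bZ_{\ge0}^{n-1}$ and $y\in\cO_{O,C}(\la-\om_k)$, and the induction hypothesis applies.
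\end{proof}

\begin{proof}[Proof of Corollary~\ref{geometric}]
Apply Lemma~\ref{points} to the dilations $m\cO_{O,C}(\la)=\cO_{O,C}(m\la)$. It shows that each rational point of $\cO_{O,C}(\la)$ is an average of integer points of $\cO_{O,C}(\la)$, so this is a lattice polytope. It also shows that $\varphi_{O,C}$ identifies
\[\bigoplus_{m\ge0}\big(\bC[\cJ]/I^{O,C}\big)[m\la]\]
with the semigroup ring of the cone over the polytope. The $\Proj$ of the latter ring is the toric variety of the polytope. The $\Proj$ of the former is the subscheme of $\bP_\bd$ defined by $\psi(I^{O,C})$, in the Segre--Veronese embedding of multidegree $\la$.

It remains to produce the family. Give $z_{i,j}$ the weight $h\,n^{n-i}$, where $h\in[0,n-1]$ is the number of smaller variables in row $i$. Comparing expansions in base $n$ shows that the $\lessdot$-initial term of each minor is its unique heaviest term. Pull the weights back to a weight $u$ on $S$ by means of $\varphi_\lessdot$. The argument for~\eqref{easy}, with the top weight component in place of the $\mu$-term, gives $\initial_uI\subset\ker\varphi_\lessdot=\psi(I^{O,C})$. Both ideals have the same graded dimensions as $I$, so they are equal. By \cite[Theorem 15.17]{E}, homogenizing an ideal $I$ with respect to an integer weight $u$ gives a flat $\bC[t]$-algebra with fiber $S/\initial_uI$ at $t=0$ and all other fibers isomorphic to $S/I$. Homogenization respects the $\bZ^{n-1}$-grading, so it defines the required flat family in $\bP_\bd\times\mathbb A^1$.
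\end{proof}

\end{document}
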